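\documentclass[11pt,reqno,letterpaper]{amsart}
\usepackage{amsmath,amssymb,times,fullpage}
\usepackage[shortlabels]{enumitem}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}

\newcommand\GG{\mathbb{G}}
\newcommand\TT{\mathbb{T}}
\newcommand\Ex{\mathbb{E}}
\newcommand\emm{\mathrm{e}}
\newcommand\eps{\varepsilon}
\newcommand\dis{\mathrm{d}}
\newcommand\ord{\mathrm{o}}
\newcommand\cP{\mathcal{P}}
\newcommand\cD{\mathcal{D}}
\newcommand\cL{\mathcal{L}}
\newcommand\one{\mathbf{1}}
\DeclareMathOperator{\cyc}{cyc}

\begin{document}

\title{Percolation and Exact Sampling from the Potts model in Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study sampling from the ferromagnetic $q$-state Potts model on the random $d$-regular graph at inverse temperature $\beta$. Near the ordered/disordered threshold $\beta_c$, the model has several locally stable phases. Markov chains started in a suitable phase give approximate samples in superlinear time, and at $\beta_c$ the best bound in the literature is $n^{2+o(1)}$ time for inverse-polynomial error.

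We show that for all $q,d\geq 3$ and all $\beta>0$, including $\beta=\beta_c$, an \emph{exact} sample can be produced in expected time $O(n)$. The same holds for the random-cluster model with any real $q>2$. The algorithm writes each dominant phase as a subcritical percolation with a weight on its cycles, and inserts the cycles by a Poisson process. This covers everything except a set of exponentially small probability, which contains the metastable phases. We show that this set can be sampled exponentially faster than it occurs, so that it contributes $o(1)$ to the expected running time.
\end{abstract}

\maketitle

\section{Introduction}

Let $G=(V,E)$ be a graph, $q\geq 3$ an integer and $\beta>0$. The ferromagnetic Potts model is the distribution $\mu_{G,q,\beta}$ on colourings $\sigma\in[q]^V$ in which $\sigma$ has probability proportional to $\emm^{\beta m(\sigma)}$, where $m(\sigma)$ counts the monochromatic edges. We consider the problem of sampling from it when $G$ is a uniformly random $d$-regular graph $\GG=\GG_{n,d}$. Throughout, $d,q,\beta$ are fixed, and ``whp'' means with probability tending to $1$ as $n\to\infty$.

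The model on $\GG$ has a first-order transition at
\[
\beta_c=\ln\frac{q-2}{(q-1)^{1-2/d}-1}.
\]
A typical colouring is balanced (disordered) below $\beta_c$ and has a dominant colour (ordered) above it, and at $\beta_c$ both kinds occur \cite{GSVY}. In a window $(\beta_u,\beta_u')$ around $\beta_c$, both phases are metastable and trap the standard Markov chains for an exponential time \cite{COG}. Outside this window, random-cluster dynamics mixes in almost linear time from every start, by work of Blanca and Gheissari \cite{BG} and of Li \cite{Li}. See \cite{BGPZ} for the spin dynamics below $\beta_u$.

Inside the window, Helmuth, Jenssen and Perkins \cite{HJP} gave a polynomial-time algorithm for $d\geq5$ and large $q$. Galanis, Goldberg and Smolarova \cite{GGS} used planting to show that suitably initialised random-cluster dynamics gives a sample with error $\eps\geq\emm^{-\Omega(n)}$ in $O(n\log n\log\frac1\eps)$ steps. Their result covers all $q,d\geq3$ when $\beta<\beta_c$, and $q\geq(5d)^5$ when $\beta>\beta_c$. Recently, Galanis and \v{S}tefankovi\v{c} \cite{GS} treated all $d\geq3$, $q>2$ and $\beta>0$. For inverse-polynomial error, they need $n^{3/2+o(1)}$ steps within a phase, and $n^{2+o(1)}$ time to combine the phases, as is necessary at $\beta_c$.

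All of these samplers are approximate and take superlinear time. For a local chain, both features are inherent. It needs $\Omega(n\log n)$ steps to touch every edge, and a chain that stays in one phase does not see the others.

\subsection{Results}
We obtain linear running time and zero error, for all parameters. The graph is given by adjacency lists. An arithmetic operation on reals (including $\exp$ and $\ln$), or a draw of a uniform random real, takes unit time.

\begin{theorem}\label{thm:main1}
For all integers $d,q\geq3$ and every real $\beta>0$, there is an algorithm for which the following holds whp over $\GG=\GG_{n,d}$.

On input $\GG$, the algorithm outputs in expected time $O(n)$ a colouring whose distribution is exactly $\mu_{\GG,q,\beta}$. For every $\eps\geq\emm^{-\Omega(n)}$, it halts within time $O(n\log\frac2\eps)$ with probability at least $1-\eps$.
\end{theorem}

The expected time is optimal, since the output has length $n$. Stopping the algorithm early gives error $\eps$ in worst-case time $O(n\log\frac2\eps)$. Theorem~\ref{thm:main1} therefore improves on the guarantees of both main theorems of \cite{GGS}, and it removes their restrictions on $q$ and $\beta$.

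We deduce it from the corresponding statement for the random-cluster (RC) model $\pi_{G,q,\beta}$, defined in Section~\ref{sec:RC}, where $q$ need not be an integer.

\begin{theorem}\label{thm:main2}
For every integer $d\geq3$ and all reals $q>2$ and $\beta>0$, the conclusion of Theorem~\ref{thm:main1} holds for $\pi_{\GG,q,\beta}$.
\end{theorem}

\subsection{Proof outline}
We first merge the colours $2,\dots,q$ into one label. This gives the two-spin model of Bencs, Borb\'enyi and Csikv\'ari \cite{BBC}, an Ising ferromagnet whose field changes sign at $\beta_c$. We expand its weights around a fixed point of the tree recursion, as in the loop series of \cite{CC}. The result is an exact representation of the RC model by a random edge set $A$ (Section~\ref{sec:reduction}). The weight of $A$ is that of independent percolation with a parameter $\lambda<\frac1{d-1}$, multiplied by a factor for each component containing a cycle. Thus $A$ is subcritical even in the ordered phase, where the RC configuration itself has a giant component.

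In Section~\ref{sec:sparse} we handle the states in which the cycles of $A$ are sparse. We add to the percolation a Poisson family of cycles and more complicated subgraphs, found by $O(n)$ local explorations. The intensities are chosen so that a component with a single cycle never causes a rejection. Poisson families of polymers and local proposals for them have been used for exact sampling before, see \cite{FFG,BCP}.

The remaining states have exponentially small total probability. The exponent can be tiny, so brute force is too slow for them, and in Section~\ref{sec:dense} we show how to oversample them by an exponential factor. If the local statistics of such a state violate the Gibbs equations, we boost it by resampling many disjoint balls with a bias. Otherwise it resembles a Gibbs measure on the tree. Using an argument of Montanari, Mossel and Sly \cite{MMS}, we show that it then has too little magnetisation or too few agreeing edges, and we boost it by changing the parameters of the Ising model. A dichotomy based on local equilibrium is also used, to bound mixing times, in \cite{BGPZ}. Correcting a sampler by a slow routine that is rarely called is a familiar idea, see for example \cite{GLMP}.

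\subsection{Further Discussion}
We use neither planting nor second-moment estimates, and our results say nothing about the mixing times of the standard dynamics. Some constants in the algorithm come from a compactness argument (Lemma~\ref{lem:tests}) and are not explicit. Exactness is guaranteed on a set of graphs that contains $\GG$ whp, and the algorithm does not certify that its input lies in this set. It would be interesting to have an algorithm that is exact on every graph and takes linear time on almost all of them.

\section{Preliminaries}\label{sec:prelims}

For $F\subseteq E$, let $c(F)$ be the number of components of $(V,F)$. The cycle rank $\cyc(\cdot)$ of a graph is its number of edges, minus its number of vertices, plus its number of components. We write $\TT_d$ for the infinite $d$-regular tree and $o$ for its root.

\subsection{The random regular graph}
We use the following standard facts; see \cite[Section 4.6]{HLW}, \cite[Chapter 9]{JLR} and \cite{Fri}, respectively.

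\begin{lemma}\label{lem:graph}
Let $d\geq3$.
\begin{enumerate}[(i)]
\item For every $\delta>0$ there is $\eta(\delta)>0$ such that, whp, every set of $s\leq\eta(\delta)n$ vertices of $\GG$ spans at most $(1+\delta)s$ edges.
\item For every fixed $R$, the expected number of cycles of length at most $R$ is $O(1)$, and whp every connected subgraph with at most $R$ vertices has cycle rank at most $1$.
\item Whp, all eigenvalues of the simple random walk on $\GG$, apart from one eigenvalue $1$, have modulus at most $0.95$.
\end{enumerate}
\end{lemma}

\subsection{The random-cluster model and an Ising model}\label{sec:RC}
Fix $d\geq3$, $q>2$ and $\beta>0$, and set $w=\emm^\beta-1$ and $r=q-1$. The RC model $\pi_{G,q,\beta}$ gives $F\subseteq E$ probability proportional to $w^{|F|}q^{c(F)}$. For integer $q$, giving the components of $F$ independent uniform colours yields a sample from $\mu_{G,q,\beta}$. So Theorem~\ref{thm:main2} implies Theorem~\ref{thm:main1}.

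A \emph{labelling} is a map $x:V\to\{1,*\}$. Let $n_i(x)$ be the number of vertices labelled $i$, and $m(x)$ the number of edges whose endpoints have equal labels. Define
\[
W(x)=r^{n_*(x)}\prod_{uv\in E}B_{x_ux_v},\qquad B_{11}=1+w,\quad B_{1*}=B_{*1}=1,\quad B_{**}=1+w/r.
\]
Put $a=\sqrt{B_{11}B_{**}}>1$, $b=\sqrt{B_{11}/B_{**}}>1$ and $H=\ln(b^d/r)$. On a $d$-regular graph, the numbers of $11$-edges and $**$-edges differ by $\frac d2(n_1-n_*)$. Hence
\begin{equation}\label{eq:ising}
W(x)=(rb^{-d/2})^n\,a^{m(x)}\,\emm^{Hn_1(x)}.
\end{equation}
The quantity $H$ increases with $\beta$ and vanishes at $\beta_c$. We call a function of the form $C^n(a')^{m(x)}\emm^{H'n_1(x)}$, with constants $C>0$, $a'\geq1$ and $H'\in\mathbb R$, an \emph{Ising weight}.

\subsection{Phases}
The set of \emph{phases} is $\cP=\{\dis\}$ if $\beta<\beta_c$, $\cP=\{\ord\}$ if $\beta>\beta_c$, and $\cP=\{\dis,\ord\}$ if $\beta=\beta_c$. Each phase has a favoured label, which we denote by $+$. It is $*$ for $\dis$ and $1$ for $\ord$. Let $\mu^+$ and $\mu^-$ be the Gibbs measures of \eqref{eq:ising} on $\TT_d$ obtained from the all-$+$ boundary condition and from the opposite one.

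\begin{lemma}\label{lem:phases}
For each phase there are $z>0$, $\lambda\in(0,\frac1{d-1})$ and a positive probability vector $\nu$ on $\{1,*\}$ such that, with $K(i,j)=1-\lambda+\lambda\one\{i=j\}/\nu(i)$, the following hold.
\begin{enumerate}[(i)]
\item On every $d$-regular graph, $W(x)=z^n\prod_{v}\nu(x_v)\prod_{uv\in E}K(x_u,x_v)$.
\item $K(*,*)/K(1,*)\geq1+w/r$, with equality in the phase $\dis$.
\item $\nu(+)>1/2$, and $\mu^+$ is the Markov chain on $\TT_d$ with marginal $\nu$ and transition probabilities $K(i,j)\nu(j)$.
\item At $\beta=\beta_c$, the two phases have the same $z$, $\lambda$ and $\nu(+)$.
\end{enumerate}
\end{lemma}

The proof is a calculation, given in Appendix~\ref{app}. When the phase is clear we do not show it in the notation.

\subsection{Facts about the Ising model}
Fix a phase. Let $\Phi(x)$ be the number of vertices labelled $+$ if $\beta\neq\beta_c$, and let $\Phi(x)=m(x)$ if $\beta=\beta_c$. For an automorphism-invariant measure $\mu$ on labellings of $\TT_d$, let $\bar\Phi(\mu)$ be the corresponding mean per vertex. That is, $\bar\Phi(\mu)$ is $\mu(x_o=+)$ in the first case and $\frac d2\mu(x_o=x_{o'})$ in the second, where $o'$ is a neighbour of $o$.

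\begin{lemma}\label{lem:extreme}
Let $\mu$ be an automorphism-invariant Gibbs measure of \eqref{eq:ising} on $\TT_d$ with $\bar\Phi(\mu)\geq\bar\Phi(\mu^+)$. If $\beta\neq\beta_c$, then $\mu=\mu^+$. If $\beta=\beta_c$, then $\mu$ is a convex combination of $\mu^+$ and $\mu^-$.
\end{lemma}

The first statement holds because $\mu^+$ stochastically dominates $\mu$, so the hypothesis forces equal one-vertex marginals and hence equality. The second is proved in \cite[Section 3]{MMS}.

Dembo and Montanari \cite{DM} proved that the free energy of a ferromagnetic Ising model on locally tree-like graphs converges to the Bethe value. In particular, for every Ising weight $W'$, the quantity $\frac1n\ln\sum_xW'(x)$ on $\GG$ converges in probability to a constant $\Psi(W')$. The next two lemmas are derived from this and other known results in Appendix~\ref{app}.

\begin{lemma}\label{lem:free}
We have $\Psi(W)=\ln z$, and $\Psi(W\emm^{-u\Phi})=\ln z-u\bar\Phi(\mu^+)+o(u)$ as $u\downarrow0$.
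\end{lemma}

A \emph{procedure} is a randomised algorithm that either outputs an object or fails.

\begin{lemma}\label{lem:normalised}
For every Ising weight $W'$ and every $\eps>0$, there is a procedure which, whp over $\GG$, runs in expected time at most $\emm^{\eps n}$ and outputs each labelling $x$ with probability exactly $W'(x)\,\emm^{-n(\Psi(W')+\eps)}$.
\end{lemma}

\section{Sampling from the RC model via percolation}\label{sec:reduction}

\subsection{A percolation representation of the phases}
Fix a $d$-regular graph $G$ and a phase $\theta\in\cP$. For a label $i$, let $\alpha_i=1-(1-\lambda)/K(i,i)$. Put $\kappa=\frac{w}{r+w}/\alpha_*$. By Lemma~\ref{lem:phases}(ii), $\kappa\leq1$, with equality in the phase $\dis$. Given a labelling $x$, we choose two edge sets $A$ and $F$, independently across edges, as follows.
\begin{itemize}
\item An edge with different labels is in neither set.
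\item A $11$-edge is in $A$ with probability $\alpha_1$ and, independently, in $F$ with probability $\frac{w}{1+w}$.
\item A $**$-edge is in $A$ with probability $\alpha_*$. If it is in $A$, it is also in $F$ with probability $\kappa$. Otherwise it is not in $F$.
\end{itemize}
A \emph{state} is a triple $y=(x,A,F)$ that can arise in this way. Let $\rho_\theta(y)$ be $W(x)$ times the probability of $(A,F)$ given $x$. The labelling of a state is constant on the components of $A$ and on those of $F$. We write $F_*$ for the set of $**$-edges of $F$, so that $F_*\subseteq A$.

Let $\eta>0$ be a constant, chosen later, and let $Q=q^{1/\eta}$. Call a component \emph{big} if it has at least $\eta n$ vertices. If there is only one phase, let $\Sigma_\theta$ be the set of all labellings. At $\beta_c$, let $\Sigma_\ord=\{x:n_1(x)>n/2\}$ and let $\Sigma_\dis$ be its complement. Define
\[
\chi_\theta(y)=\one\{x\in\Sigma_\theta\}\prod_{\text{big components $C$ of $F$}}q\cdot\one\{C\text{ is labelled }1\}\ \leq Q,
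\qquad
\tau_\theta(y)=\rho_\theta(y)\,r^{\cyc(F_*)}\chi_\theta(y).
\]

\begin{lemma}\label{lem:marginal}
For every $F\subseteq E$, we have $\sum_{\theta\in\cP}\sum_{x,A}\tau_\theta(x,A,F)=w^{|F|}q^{c(F)}$.
\end{lemma}
\begin{proof}
Let $x$ be constant on the components of $F$, with $c_*$ of them labelled $*$. A $**$-edge is in $F$ with probability $\frac{w/r}{1+w/r}$. So, in either phase,
\[
r^{\cyc(F_*)}\sum_A\rho_\theta(x,A,F)=r^{\cyc(F_*)}\,w^{|F|}\,r^{n_*(x)-|F_*|}=w^{|F|}r^{c_*}.
\]
The sets $\Sigma_\theta$ partition the labellings. When we sum over $\theta$ and $x$, each big component contributes $q$ and each other component contributes $1+r=q$.
\end{proof}

We can also generate $A$ first. Let $P_\lambda$ be the law of independent edge percolation with parameter $\lambda$. Given $A$, let $D(\,\cdot\mid A)$ be the following law of $(x,F)$. Each component $C$ of $A$ gets an independent label $x_C\sim\nu$. Then each $**$-edge of $A$ joins $F$ with probability $\kappa$, and each $11$-edge of $G$ joins $F$ with probability $\frac w{1+w}$.

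We have $K(i,i)\alpha_i=\lambda/\nu(i)$ and $K(i,i)(1-\alpha_i)=K(1,*)=1-\lambda$. Lemma~\ref{lem:phases}(i) therefore gives
\begin{equation}\label{eq:perc}
\tau_\theta(y)=z^nP_\lambda(A)\,D(x,F\mid A)\,\chi_\theta(y)\prod_{C}\omega_C,
\qquad \omega_C=\nu(x_C)^{-\cyc(C)}\,r^{\cyc(F_*\cap C)},
\end{equation}
where $C$ ranges over the components of $A$. Note that $\omega_C\leq M^{\cyc(C)}$, where $M=r/\min_i\nu(i)$ is the same for all phases in $\cP$.

\subsection{Sparse and dense states}
The \emph{core} of $A$ is the subgraph left after repeatedly deleting vertices of degree at most $1$. Each component of $A$ that has a cycle contains exactly one component of the core, and the two have the same cycle rank.

\begin{definition}
A \emph{polymer} is a connected subgraph $\gamma$ of $G$ with minimum degree at least $2$, and $|\gamma|$ is its number of edges. It is \emph{$\delta$-sparse} if $\cyc(\gamma)\leq1+\delta|\gamma|$. A state $(x,A,F)$ is $\delta$-sparse if every component of the core of $A$ is.
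\end{definition}

Our two main technical results are the following.

\begin{theorem}\label{thm:sparse}
There is $\delta>0$ such that the following holds for every $\eta>0$. There are a number $\Xi=\Xi(G)\geq1$, a routine that tosses a coin with heads probability $1/\Xi$, and procedures $\textsc{Sparse}(\theta)$, $\theta\in\cP$, with these properties.
\begin{enumerate}[(i)]
\item $\textsc{Sparse}(\theta)$ outputs each $\delta$-sparse state $y$ with probability $\tau_\theta(y)/(Qz^n\Xi)$, and otherwise fails.
\item The coin and the procedures take time $O(n)$, both in expectation and with probability $1-\emm^{-\Omega(n)}$.
\item Whp over $\GG$, for some $\theta\in\cP$, $\textsc{Sparse}(\theta)$ outputs a state with probability at least $1/(2Q)$.
\end{enumerate}
\end{theorem}

For $\eta_0>0$, let $\cD_\theta(\eta_0)$ be the set of states with $x\in\Sigma_\theta$ in which $A$ has a component with at least $\eta_0n$ vertices. We call these states \emph{dense}.

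\begin{theorem}\label{thm:dense}
For every $\eta_0>0$ there are $c>0$ and procedures $\textsc{Dense}(\theta)$, $\theta\in\cP$, such that the following holds whp over $\GG$. The procedure $\textsc{Dense}(\theta)$ runs in expected time at most $\emm^{cn/4}$. It outputs each $y\in\cD_\theta(\eta_0)$ with probability $\emm^{cn}\rho_\theta(y)/z^n$, and otherwise fails.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main2}]
Take $\delta$ from Theorem~\ref{thm:sparse}, then $\eta_0=\eta(\delta)$ from Lemma~\ref{lem:graph}(i), and then $c$ from Theorem~\ref{thm:dense}. Finally, let $\delta'=c/(4\ln r)$ and $\eta=\eta(\delta')$. Whp over $\GG$, the following two statements hold.

First, every state that is not $\delta$-sparse and has $\chi_\theta>0$ lies in $\cD_\theta(\eta_0)$. Indeed, a polymer $\gamma$ with $s\leq\eta_0n$ vertices has $\cyc(\gamma)-1=|\gamma|-s\leq\delta s\leq\delta|\gamma|$.

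Second, every state with $\chi_\theta>0$ satisfies
\begin{equation}\label{eq:smallcyc}
r^{\cyc(F_*)}\leq\emm^{cn/2}.
\end{equation}
Indeed, no component of $F_*$ is big, so a component with $s$ vertices has cycle rank at most $1+\delta's$. By Lemma~\ref{lem:graph}(ii), every family of vertex-disjoint cycles has $o(n)$ members. Hence $\cyc(F_*)\leq\delta'n+o(n)$.

A \emph{trial} picks $\theta\in\cP$ uniformly and then does one of the following, each with probability $1/2$.
\begin{enumerate}[(a)]
\item Run $\textsc{Sparse}(\theta)$.
\item With probability $1-\emm^{-cn/2}$, fail. Otherwise run $\textsc{Dense}(\theta)$ and toss the $1/\Xi$-coin. If we get heads and a state $y$ that is not $\delta$-sparse, output $y$ with probability $\emm^{-cn/2}r^{\cyc(F_*)}\chi_\theta(y)/Q$. In all other cases, fail.
\end{enumerate}
The last probability is at most $1$ by \eqref{eq:smallcyc}. Thus a trial produces each pair $(\theta,y)$, sparse or not, with probability exactly $\tau_\theta(y)/(2|\cP|Qz^n\Xi)$. The algorithm repeats independent trials until one outputs a state $(x,A,F)$, and returns $F$. By Lemma~\ref{lem:marginal}, $F$ has law $\pi_{\GG,q,\beta}$.

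A trial succeeds with probability at least $1/(8Q)$. Its expected cost is $O(n)+\emm^{-cn/2}\emm^{cn/4}=O(n)$, so the expected total time is $O(n)$ by Wald's identity. Each trial takes time $O(n)$ with probability $1-\emm^{-\Omega(n)}$, and $O(\log\frac2\eps)$ trials suffice with probability $1-\eps/2$. This gives the tail bound.
\end{proof}

\section{Proof for the sparse states}\label{sec:sparse}

For $\ell\geq3$, let $g_\ell=1+(r-1)\kappa^\ell\in[1,M]$. Define the \emph{activity} of a polymer by
\[
\zeta_\theta(\gamma)=\begin{cases}\lambda^{|\gamma|}\,g_{|\gamma|}&\text{if $\gamma$ is a cycle,}\\ \lambda^{|\gamma|}M^{\cyc(\gamma)}&\text{if }\cyc(\gamma)\geq2.\end{cases}
\]
We first show that a cheap local search finds every sparse polymer often enough.

\begin{lemma}\label{lem:proposal}
There are constants $\delta,L>0$ and a procedure that outputs a $\delta$-sparse polymer or fails, with the following properties.
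\begin{enumerate}[(i)]
\item Each $\delta$-sparse polymer $\gamma$ is output with a probability $p(\gamma)\geq\max_\theta\zeta_\theta(\gamma)/(Ln)$.
\item The running time, which includes computing $p(\gamma)$, has an exponential tail uniformly in $G$.
\item On $\GG$, we have $\Ex\sum_{\cyc(\gamma)\geq2}p(\gamma)=O(n^{-2})$ and $\Ex\sum_{|\gamma|>R}p(\gamma)\leq\eps_R/n$, where $\eps_R\to0$ as $R\to\infty$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix $\varrho\in((d-1)\lambda,1)$ and put $\xi=(1-\varrho)/(d2^d)$. Pick a uniform vertex $v$ and grow a random tree $T$ of non-backtracking walks from $v$, as follows. The empty walk is extended along a uniformly random subset of the $d$ edges at $v$. Every other walk in $T$ is extended along a random subset of its $d-1$ continuations. Each singleton has probability $\varrho/(d-1)$, each larger subset has probability $\xi$, and the empty set has the remaining probability, which is at least $\xi$. The mean number of children is less than $1$, so the number $k$ of edges of $T$ has an exponential tail.

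Each polymer $\gamma$ has a canonical tree $T_\gamma$. Run breadth-first search on $\gamma$ from its least vertex, scanning each edge once, from the endpoint that is processed first. For each edge, put in $T_\gamma$ the search path to that endpoint followed by the edge. The procedure lets $\gamma$ be the subgraph traced by the walks of $T$. It outputs $\gamma$ if $\gamma$ is a $\delta$-sparse polymer and $T=T_\gamma$. With a reusable array of marks, this test and the computation of $p(\gamma)=\Pr[T=T_\gamma]$ take time $O(k+1)$. This proves (ii).

Let $j=\cyc(\gamma)$. The tree $T_\gamma$ has $|\gamma|$ non-root nodes. Exactly $j$ of its leaves end in an edge outside the search tree. Any other leaf ends at a vertex from which no edge is scanned. Such a vertex has degree at least $2$, so it is the far endpoint of one of those $j$ edges. Thus $T_\gamma$ has at most $2j$ leaves, and at most $2j$ nodes with two or more children. It follows that $p(\gamma)\geq n^{-1}2^{-d}(\frac\varrho{d-1})^{|\gamma|}\xi^{4j}$, and so
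\[
\frac{\zeta_\theta(\gamma)}{p(\gamma)}\leq2^dn\Big(\frac{(d-1)\lambda}{\varrho}\Big)^{|\gamma|}(M\xi^{-4})^{j}.
\]
Define $\delta$ by $(M\xi^{-4})^\delta=\varrho/((d-1)\lambda)$. Since $j\leq1+\delta|\gamma|$, item (i) holds with $L=2^dM\xi^{-4}$.

For (iii), we may work in the configuration model, which is simple with probability bounded away from $0$. Condition on the shape of $T$, and reveal the pairings of half-edges along its walks. At most $k$ pairings are revealed, and the cycle rank of the traced subgraph is the number of them that hit a vertex seen earlier. If $k\leq\sqrt n$, each does so with conditional probability $O(k/n)$. So for $i=1,2$, the cycle rank is at least $i$ with probability $O((k^2/n)^i)$. This bound is trivial for larger $k$. Averaging over $k$, and using $|\gamma|=k$ when $\gamma$ is output, gives (iii).
\end{proof}

From now on, ``sparse'' means $\delta$-sparse for this $\delta$. Let $I(\gamma)\in[0,\max_\theta\zeta_\theta(\gamma)]$ be given for each sparse polymer. Run the procedure of Lemma~\ref{lem:proposal} a $\mathrm{Poisson}(Ln)$ number of times, and keep each output $\gamma$ with probability $I(\gamma)/(Lnp(\gamma))$. This generates a Poisson process with intensity $I$. It takes time $O(n)$, both in expectation and with probability $1-\emm^{-\Omega(n)}$.

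Let $\Gamma_\theta$ be the set of polymers that occur in the process with intensity $\ln(1+\zeta_\theta)$. Then, for every set $\Gamma$ of sparse polymers,
\begin{equation}\label{eq:Gamma}
\Pr[\Gamma_\theta=\Gamma]=\frac1{\Xi_\theta}\prod_{\gamma\in\Gamma}\zeta_\theta(\gamma),\qquad\text{where }\ \Xi_\theta=\prod_{\gamma\text{ sparse}}(1+\zeta_\theta(\gamma)).
\end{equation}
Let $\theta_0=\dis$ if $\beta\leq\beta_c$ and $\theta_0=\ord$ otherwise, and set $\Xi=\Xi_{\theta_0}$. The event $\Gamma_{\theta_0}=\emptyset$ provides the $1/\Xi$-coin. Since $\kappa=1$ in the phase $\dis$, we have $\zeta_\theta\leq\zeta_{\theta_0}$ for all $\theta\in\cP$. The process with intensity $\ln\frac{1+\zeta_{\theta_0}}{1+\zeta_\theta}$ is empty with probability $\Xi_\theta/\Xi$, so we also have a $\Xi_\theta/\Xi$-coin.

Next, let $C$ be a component of $A$ whose only cycle has length $\ell$. Its \emph{decoration} is its label together with $F_*\cap C$. Under $D$, we have $\Ex\,\omega_C=2+(r-1)\kappa^\ell=1+g_\ell$. The law of the decoration, reweighted by $\omega_C/(1+g_\ell)$, is a mixture of three cases with relative weights $1$, $1$ and $(r-1)\kappa^\ell$. In the first case the label is $1$. In the second the label is $*$, and each edge joins $F$ with probability $\kappa$. The third is like the second, except that the whole cycle joins $F$. This law can be sampled in time linear in the size of $C$.

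The procedure $\textsc{Sparse}(\theta)$ is as follows.
\begin{enumerate}
\item Toss the $\Xi_\theta/\Xi$-coin, and fail on tails.
\item Sample $\Gamma=\Gamma_\theta$ and, independently, $A_0\sim P_\lambda$. Let $A$ consist of $A_0$ and all edges of the polymers in $\Gamma$.
\item Fail unless every polymer in $\Gamma$ is a component of the core of $A$, and every component of the core with cycle rank at least $2$ belongs to $\Gamma$.
\item Sample $(x,F)$ from $D(\,\cdot\mid A)$, but decorate the components of cycle rank $1$ using the reweighted law.
\item Output $y=(x,A,F)$ with probability $\frac{\chi_\theta(y)}{Q}\prod_{C:\,\cyc(C)\geq2}\omega_CM^{-\cyc(C)}$, and otherwise fail.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:sparse}]
Item (ii) is clear, since components and cores can be found in linear time.

For (i), note that cycles are sparse, so only sparse states are output. Fix $A$ whose core components are sparse, and a set $\Gamma$ with which it passes Step~3. The polymers in $\Gamma$ are disjoint. So, given $\Gamma$, Step~2 produces $A$ with probability $P_\lambda(A)\prod_{\gamma\in\Gamma}\lambda^{-|\gamma|}$. A core component that is a cycle may or may not lie in $\Gamma$, and all the others must. By \eqref{eq:Gamma}, we reach Step~4 with the set $A$ with probability
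\[
\frac{P_\lambda(A)}{\Xi}\prod_{\cyc(\gamma)=1}(1+g_{|\gamma|})\prod_{\cyc(\gamma)\geq2}M^{\cyc(\gamma)},
\]
where $\gamma$ ranges over the core components. Steps~4 and~5 replace the factor of each $\gamma$ by the corresponding $\omega_C$, and multiply by $D(x,F\mid A)\chi_\theta(y)/Q$. Tree components have $\omega_C=1$. By \eqref{eq:perc}, the result is $\tau_\theta(y)/(Qz^n\Xi)$.

For (iii), take $\theta=\theta_0$, so that Step~1 never fails. We show that, with probability $1-o(1)$ over both $\GG$ and the procedure, Step~5 is reached and its acceptance probability is at least $1/Q$. Item (iii) then follows from Markov's inequality.

Fix $R$. A sparse polymer lies in $\Gamma$ with probability at most $\zeta_\theta(\gamma)$. A cycle lies in $A_0$ with probability $\lambda^{|\gamma|}\leq\zeta_\theta(\gamma)$. So, by Lemma~\ref{lem:proposal}, with probability at least $1-2L\eps_R-o(1)$, the set $\Gamma$ contains only cycles of length at most $R$, and $A_0$ contains no longer cycle.

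Let $U$ be the union of the components of $A_0$ that meet a cycle of $\GG$ of length at most $R$. On the event just described, each component of $A$ lies in $U$ or is a tree component of $A_0$. Since $(d-1)\lambda<1$, the components of $A_0$ are dominated by subcritical branching processes. Hence they all have size $O(\log n)$ whp, and $\Ex|U|=O_R(1)$ by Lemma~\ref{lem:graph}(ii). By the same item, whp every connected subgraph on vertices of $U$ has cycle rank at most $1$.

Letting $R\to\infty$, we see that with probability $1-o(1)$ the following hold. The set $\Gamma$ contains only cycles, every component of $A$ has cycle rank at most $1$ and at most $\sqrt n$ vertices, and the components with a cycle cover $o(n)$ vertices. In this case Step~3 is passed, the product in Step~5 is empty, and no component of $F_*\subseteq A$ is big. By Chebyshev's inequality, the fraction of vertices labelled $+$ is $\nu(+)+o(1)$ with probability $1-o(1)$. Then $x\in\Sigma_\theta$, and so $\chi_\theta(y)\geq1$.
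\end{proof}

\section{Proof for the dense states}\label{sec:dense}

Fix the phase $\theta$ and $\eta_0>0$. Whether a state is dense depends only on the pair $(x,A)$, and $F$ is easy to sample given this pair. So in this section $y=(x,A)$, and $\rho(y)=\sum_F\rho_\theta(x,A,F)$.

The weights $\rho$ define a Markov random field, in which $x$ is an Ising configuration and the edges of $A$ are independent given $x$. Suppose that the ball of radius $R$ around a vertex induces a tree. Its \emph{interior} consists of the labels at distance less than $R$ from the centre and the states of all its edges. Given everything else, the law of the interior depends only on the labels at distance $R$, and it is the same as on $\TT_d$.

A \emph{test of radius $R\geq1$} is a $\{0,1\}$-valued function $f$ of the configuration in the radius-$R$ ball of $\TT_d$ that is invariant under the automorphisms of this ball. There are finitely many tests of each radius. Let $\bar f$ be the conditional expectation of $f$ given the labels at distance $R$.

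For a pair $y$ on $G$, let $\cL_y$ be the law of its pull-back under a random covering map $\TT_d\to G$. The map sends $o$ to a uniform vertex and is extended outwards by uniform bijections between neighbourhoods. Since $G$ is regular, $\cL_y$ is automorphism-invariant.

\begin{lemma}\label{lem:tests}
There are $\eps>0$ and $R_0$ such that the following holds for every sufficiently large $d$-regular graph with the eigenvalue bound of Lemma~\ref{lem:graph}(iii). Every $y\in\cD_\theta(\eta_0)$ satisfies at least one of
\begin{enumerate}[(a)]
\item $\Phi(x)\leq(\bar\Phi(\mu^+)-\eps)n$;
\item $|\cL_y(f-\bar f)|\geq\eps$ for some test $f$ of radius at most $R_0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose not. Then for each $j$ there are such a graph $G_j$ with at least $j$ vertices and a dense pair $y_j$ on it, which violates both (a) and (b) with $\eps=1/j$ and $R_0=j$. Along a subsequence, $\cL_{y_j}$ converges weakly to an invariant measure $\cL$. We have $\cL(f)=\cL(\bar f)$ for every test, and by invariance also for every function on a ball. So the law $\mu$ of $x$ under $\cL$ is an invariant Gibbs measure. Moreover, given $x$, each $ii$-edge lies in $A$ independently with probability $\alpha_i$, and no other edge does. Since (a) fails, $\bar\Phi(\mu)\geq\bar\Phi(\mu^+)$.

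We claim that $\mu=\mu^+$. For $\beta\neq\beta_c$ this is Lemma~\ref{lem:extreme}. For $\beta=\beta_c$, the same lemma gives $\mu=s\mu^++(1-s)\mu^-$ for some $s\in[0,1]$. Regard the labels as $\pm1$, with $+$ as $+1$, and let $h=2\nu(+)-1>0$. By the FKG inequality and flip symmetry, $\mu^\pm(x_ox_v)\geq h^2$ for all $v$. Let $(X_k)$ be simple random walk on $\TT_d$ from $o$, and let $\bar x_j$ be the average label of $y_j$. The walk projects to a stationary walk on $G_j$, so the eigenvalue bound gives
\[
\Ex\,\cL_{y_j}(x_ox_{X_k})\leq\bar x_j^2+0.95^k.
\]
Letting $j\to\infty$ and then $k\to\infty$, we get $h^2\leq(2s-1)^2h^2$, so $s\in\{0,1\}$. The labelling of $y_j$ lies in $\Sigma_\theta$, so $\bar x_j\geq0$. Therefore $s=1$, which proves the claim.

By Lemma~\ref{lem:phases}(iii) and the expansion that led to \eqref{eq:perc}, applied to finite subtrees, $A$ has law $P_\lambda$ under $\cL$. So the probability that $A$ joins $o$ to a vertex at distance $R$ is at most $d(d-1)^{R-1}\lambda^R$, which tends to $0$. On the other hand, at least a fraction $\eta_0$ of the vertices of $G_j$ lie in a single component of $A$. For fixed $R$ and large $j$, each of them starts a path of length $R$ in $A$. So the same probability is at least $\eta_0$ for every $R$, a contradiction.
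\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dense}]
Take $\eps$ and $R_0$ from Lemma~\ref{lem:tests}, and let $\eps'>0$ be a constant to be chosen. We construct a fixed finite family of procedures. The $i$-th one takes expected time $\emm^{\eps'n}+n^{O(1)}$ and outputs each pair $y$ with probability
\begin{equation}\label{eq:boost}
J_i(y)\,\emm^{-\eps'n}\rho(y)/z^n,
\end{equation}
where $J_i$ is computable in polynomial time. Moreover, every dense $y$ will have $J_i(y)\geq\emm^{c_0n}$ for some $i$, where $c_0>0$ does not depend on $\eps'$.

\smallskip\noindent\emph{Pairs satisfying (a).} By Lemma~\ref{lem:free}, we can fix $u>0$ such that $W'=W\emm^{-u\Phi}$ is an Ising weight and $\Psi(W')\leq\ln z-u(\bar\Phi(\mu^+)-\eps/2)$. Run the procedure of Lemma~\ref{lem:normalised} for $W'$ and $\eps'$, and then sample $A$ given $x$. This gives \eqref{eq:boost} with
\[
J_i(y)=z^n\,\emm^{-u\Phi(x)-n\Psi(W')},
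\]
which is at least $\emm^{u\eps n/2}$ whenever (a) holds.

\smallskip\noindent\emph{Pairs satisfying (b).} Let $f$ be a test of radius $R\leq R_0$. By Lemma~\ref{lem:graph}(ii), whp the radius-$R$ ball induces a tree for all but $o(n)$ centres $v$. For such $v$, let $\Delta_v(y)$ be the value of $f-\bar f$ on the ball around $v$. Partition these centres greedily into $N=d^{2R_0+1}$ classes, so that the balls in each class are vertex-disjoint. Put $u'=2\eps/N$.

We have one procedure for each test $f$, class $S$ and sign $\pm$. It runs the procedure of Lemma~\ref{lem:normalised} for $W$ and $\eps'$, and samples $A$ given $x$. Then, for each $v\in S$, it resamples the interior of the ball around $v$ from its conditional law, reweighted by $\emm^{\pm u'\Delta_v}$. Under $\rho$, these interiors are independent given the rest of the configuration. Since $\Psi(W)=\ln z$, we obtain \eqref{eq:boost} with
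\[
J_i(y)=\prod_{v\in S}\frac{\emm^{\pm u'\Delta_v(y)}}{\Ex[\emm^{\pm u'\Delta_v}\mid\text{labels at distance $R$ from $v$}]}\geq\exp\Big(\pm u'\sum_{v\in S}\Delta_v(y)-\frac{(u')^2n}8\Big).
\]
The inequality is Hoeffding's lemma, since $\Delta_v$ has conditional mean $0$ and takes values in an interval of length $1$.

Now $\cL_y(f-\bar f)=\frac1n\sum_v\Delta_v(y)+o(1)$, uniformly in $y$. If (b) holds for $f$, then some class and some sign satisfy $\pm\sum_{v\in S}\Delta_v(y)\geq\eps n/(2N)$. For that procedure, $J_i(y)\geq\exp(\eps^2n/(2N^2))$.

\smallskip
This gives the family, with $c_0=\min\{u\eps/2,\ \eps^2/(2N^2)\}$. If there are two phases, we use the smaller value of $c_0$. Set $c=c_0/2$ and $\eps'=c/8$, and let $J$ be the average of the functions $J_i$. The procedure $\textsc{Dense}(\theta)$ runs a uniformly chosen member of the family. If it obtains a dense pair $y$, it keeps $y$ with probability $\emm^{(c+\eps')n}/J(y)$, and in all other cases it fails. By Lemma~\ref{lem:tests}, this probability is at most $1$ for large $n$. Each dense pair is thus kept with probability $\emm^{cn}\rho(y)/z^n$. Finally, the procedure samples $F$ given $(x,A)$. Its expected time is at most $\emm^{cn/4}$ for large $n$.
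\end{proof}

\appendix
\section{Remaining Proofs for Section~\ref{sec:prelims}}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:phases}]
Let $\psi(h)=\ln\frac{a\emm^h+1}{\emm^h+a}$, so that $\psi'(h)=\frac{a^2-1}{a^2+1+2a\cosh h}$. The function $\psi$ is odd, bounded and increasing, and it is strictly concave on $[0,\infty)$. Substituting $t=b\emm^s$, so that $\emm^{H+(d-1)s}=bt^{d-1}/r$, we find that
\begin{equation}\label{eq:fixed}
s=\psi(H+(d-1)s)\quad\Longleftrightarrow\quad t=\frac{(1+w)t^{d-1}+r}{t^{d-1}+r+w}.
\end{equation}
The value $t=1$, that is $s=-\ln b<0$, is always a solution, and we use it for the phase $\dis$. For the phase $\ord$ we use a positive solution $s$, so that $t>1$. One exists by continuity if $H>0$, and $s=\ln b$ is one if $H=0$.

Suppose that $H\geq0$. The map $s\mapsto\psi(H+(d-1)s)$ is strictly concave on $[0,\infty)$ and non-negative at $0$. So its positive fixed point is unique, and its slope there is less than $1$. The symmetric statement holds for the negative fixed point when $H\leq0$. Thus, in each phase, $s$ is the extreme solution of the tree recursion in the direction of the label $+$, and
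\[
\lambda:=\psi'(H+(d-1)s)\in\big(0,\tfrac1{d-1}\big).
\]

Put $t_1=t$, $t_*=1$ and $Y=(t^d+r)/(t^{d-1}+r+w)$, and define
\[
\nu(1)=\frac{t^d}{t^d+r},\qquad\nu(*)=\frac r{t^d+r},\qquad K(i,j)=\frac{YB_{ij}}{t_it_j},\qquad z=(t^d+r)Y^{-d/2}.
\]
By \eqref{eq:fixed}, $\sum_jK(i,j)\nu(j)=1$ for both labels $i$. Also
\[
\nu(1)\big(K(1,1)-K(*,1)\big)=\frac{(1+w)t^{d-1}}{(1+w)t^{d-1}+r}-\frac{t^{d-1}}{t^{d-1}+r+w}=\lambda.
\]
Since $K$ is symmetric, these equations give $K(i,j)=1-\lambda+\lambda\one\{i=j\}/\nu(i)$.

Item (i) holds because the factors $t_{x_v}^d$ cancel, and (ii) holds because the ratio equals $t(1+w/r)$. For (iii), we have $\nu(1)/\nu(*)=\emm^{H+ds}$, so $\nu(+)>1/2$, and the extreme solution of the tree recursion is the one that describes $\mu^+$. At $\beta_c$, the two solutions are $\pm\ln b$. So $\lambda$ is the same, and the vectors $\nu$ are obtained from each other by exchanging the labels. As $W$ is then invariant under this exchange, (i) shows that $z$ is the same too.
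\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:free}]
Consider a ferromagnetic two-spin system with vertex weights $v_i$ and edge matrix $B$. On $\GG$, the formula of \cite{DM} says that $\Psi$ is the value of
\[
\mathcal B(\mathbf h)=\ln\sum_iv_i(B\mathbf h)_i^d-\frac d2\ln(\mathbf h^{\mathsf T}B\mathbf h)
\]
at the solution of $h_i\propto v_i(B\mathbf h)_i^{d-1}$ that is extreme in the direction of the field. At zero field, either extreme solution may be used. For $W$, we have $v=(1,r)$, $\mathbf h=(t^{d-1},r)$ and $B\mathbf h=(t^{d-1}+r+w)(t,1)$, which gives $\mathcal B=\ln z$.

Multiplying $W$ by $\emm^{-u\Phi}$ multiplies $v_+$ by $\emm^{-u}$ if $\beta\neq\beta_c$, and multiplies the diagonal of $B$ by $\emm^{-u}$ if $\beta=\beta_c$. For small $u$, the sign of the field does not change. Since $(d-1)\lambda<1$, the solution $s$ moves smoothly with $u$. It keeps its sign, so it remains extreme. The function $\mathcal B$ is stationary at solutions, so only its explicit dependence on $u$ contributes to the derivative at $u=0$. This derivative is $-\nu(+)$ in the first case, and $-(d-\frac d2)\sum_i\nu(i)^2K(i,i)$ in the second. Both equal $-\bar\Phi(\mu^+)$.
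\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:normalised}]
We use two known results. First, on any graph, a ferromagnetic Ising model with a uniform field can be sampled exactly in expected polynomial time. This follows from monotone coupling from the past \cite{PW}, since the associated random-cluster dynamics is monotone and mixes in polynomial time \cite{GJ,FGW}. Second, suppose that we are given $C>0$ and a coin with unknown heads probability $p\leq1/(2C)$. Then a coin with heads probability exactly $Cp$ can be simulated with $O(C+1)$ tosses and operations in expectation \cite{Hub}.

Write $W'(x)=W_0(x)(a')^{-k(x)}$, where $k(x)=dn/2-m(x)$ and $W_0$ is a product over the vertices. Fix an integer $N\geq d\ln(a')/\eps+1$. For $0\leq j\leq N$, let $W_j=W_0\,(a')^{-jk/N}$, which is an Ising weight, and let $Z_j=\sum_xW_j(x)$. Note that $Z_0=\emm^{n\Psi(W_0)}$ exactly.

For $j<N$, we can toss a coin with heads probability $p_j=Z_{j+1}/Z_j$. To do so, sample $x$ exactly from $W_j/Z_j$ and declare heads with probability $(a')^{-k(x)/N}$. Let
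\[
C_j=\exp\big(n(\Psi(W_j)-\Psi(W_{j+1})-\eps/N)\big)\leq(a')^{dn/(2N)}\leq\emm^{\eps n/2}.
\]
By the definition of $\Psi$, whp $C_jp_j\leq1/2$ for all $j<N$. Toss a $C_jp_j$-coin for each such $j$. All of them land heads with probability $Z_N\emm^{-n(\Psi(W')+\eps)}$. In that case output an exact sample from $W'/Z_N$, and otherwise fail. The expected time is $\emm^{\eps n/2}n^{O(1)}$, which is at most $\emm^{\eps n}$ for large $n$.
\end{proof}

\end{document}
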